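\documentclass[11pt,a4paper]{amsart}

\title[Signed harmonic sums and binary expansions]{Signed harmonic sums and binary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
Let $\m_N(\tau)$ be the distance from a real number $\tau$ to the nearest sum
$\pm 1 \pm \frac12 \pm \cdots \pm \frac1N$. Bettin, Molteni, and Sanna proved that
$\m_N(\tau) < \exp\!\big(-C(\log N)^2\big)$ for every $C < 1/\log 4$ and all large $N$. We give a
one-page elementary proof of their theorem. It produces the signs explicitly, and it yields the stronger
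bound $\m_N(\tau) < 2^{-\sqrt{N}/4}$.
\end{abstract}

\maketitle

\section{Introduction}
Changing the signs of some terms of the \emph{harmonic number}
\begin{equation*}
H_N := \sum_{n\,=\,1}^N \frac1n
\end{equation*}
gives a \emph{signed harmonic sum}. These sums lie in $[-H_N, H_N]$, and how well they approximate a real
number $\tau$ is measured by
\begin{equation*}
\m_N(\tau) := \min\left\{\left|\sum_{n\,=\,1}^N \frac{s_n}{n} - \tau\right| :
s_1, \ldots, s_N \in \{-1,+1\}\right\}.
\end{equation*}
Bettin, Molteni, and Sanna~\cite[Theorem~1.1]{BMS} proved that, given $\tau \in \R$ and
$0 < C < 1/\log 4$, the inequality
\begin{equation}\label{equ:BMS}
\m_N(\tau) < \exp\!\left(-C(\log N)^2\right)
\end{equation}
holds once $N$ is large in terms of $C$ and $\tau$. They took the signs at random and estimated the
Fourier transform of the resulting distribution. Worley~\cite{Wor1,Wor2} had earlier reached a bound of
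the same shape by elementary means, first for $\tau = 0$ and then in general. His method splits the sum
into pieces whose consecutive sizes differ by a factor of at most $2$, and then chooses a sign for each
piece.

The Fourier method has since been pushed further. Benatar and Nishry, in an addendum to the work of
Gambini, Tonon, and Zaccagnini~\cite{GTZ}, obtained
$\m_N(\tau) \ll_{\tau,\eps} \exp\!\big(-N^{1/3-\eps}\big)$ for every $\eps > 0$, while Klurman, Munsch,
and Sun~\cite{KMS} showed that $\m_N(0) \ll \exp\!\big(-c(N/\log N)^{1/3}\big)$ for some $c > 0$.

The purpose of this note is to show that a short direct construction gives all of these bounds.
\begin{thm}\label{thm:main}
If $N \geq 64$ and $|\tau| \leq H_N - 1$, then
\begin{equation}\label{equ:main}
\m_N(\tau) < 2^{-\sqrt{N}/4}.
\end{equation}
In particular, for every $\tau \in \R$ and every $C > 0$, inequality~\eqref{equ:BMS} holds for all
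sufficiently large $N$.
\end{thm}

The idea is as follows. An integer combination of the fractions $1/m$, with $m$ odd and less than $Q$,
can be positive and exponentially small in $Q$. Its multiples then pass exponentially close to every real
number. The coefficients of such a multiple are huge, but they drop below $Q$ once we take out integer
parts. If $Q$ is a power of $2$, then dividing by $Q$ and writing the coefficients in base $2$ leaves a
sum of \emph{distinct} unit fractions $1/(2^j m)$.

The individual ingredients are classical. The small combination comes from the integral trick which
Gelfond and Schnirelman (see~\cite[Ch.~10]{Mon}) and Nair~\cite{Nair} used to bound
$\operatorname{lcm}\{1, \ldots, n\}$ from below. Expanding numerators in base $2$ is the device behind the
binary remainder method for Egyptian fractions (see~\cite{Epp}). Spending some denominators on a rough
approximation and the others on a fine one is a feature of~\cite{GTZ,KMS} too. Much deeper results on
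writing rationals with smooth denominators as sums of distinct unit fractions are due to
Martin~\cite{Mar} and to Liu and Sawhney~\cite{LS}, among others. Our proof relies on no result from any
of these works.

The probabilistic approach retains one advantage: it also counts the choices of signs that land near
$\tau$ (see~\cite[Theorem~2.1]{BMS}), whereas our construction exhibits only one of them.

\subsection*{Notation}
For a finite set $A$ of positive integers we put $R(A) := \sum_{n \in A} 1/n$. Empty sums are allowed and
equal $0$. We write $\lfloor x \rfloor$ for the greatest integer not exceeding $x$.

\section{The reduction to even denominators}
The odd denominators will provide the rough approximation. The fine one is given by the next lemma, which
is proved in Section~\ref{sec:construction}.
\begin{lem}\label{lem:even}
Let $Q \geq 8$ be a power of $2$ and let $r \in [\frac12, 1)$. Then there is a set $E$ of even positive
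integers, all less than $Q^2$, such that
\begin{equation*}
0 \leq r - R(E) < 2^{-1-Q/2}.
\end{equation*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversing all signs shows that $\m_N(-\tau) = \m_N(\tau)$, so we may assume $\tau \geq 0$. Put
$t := (H_N - \tau)/2$. Each term of $H_N$ with even denominator is smaller than the preceding term, and
hence
\begin{equation}\label{equ:t}
\frac12 \leq t \leq \frac{H_N}{2} < 1 + \sum_{\substack{3 \,\leq\, n \,\leq\, N \\ n \text{ odd}}} \frac1n .
\end{equation}
Subtract $\frac13, \frac15, \frac17, \ldots$ from $t$, one at a time, for as long as the remainder is at
least $1$. By~\eqref{equ:t}, the set $D$ of denominators used is contained in $\{1, \ldots, N\}$. The
final remainder $r := t - R(D)$ lies in $[\frac12, 1)$, because either $r = t$ or $r \geq 1 - \frac13$.

Let $Q$ be the largest power of $2$ with $Q^2 \leq N$, so that $Q \geq 8$ and $Q > \sqrt{N}/2$. Take $E$
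as in Lemma~\ref{lem:even}. It is contained in $\{1, \ldots, N\}$, and it is disjoint from $D$ by parity.
Setting $s_n := -1$ for $n \in D \cup E$ and $s_n := +1$ otherwise, we get
\begin{equation*}
\sum_{n\,=\,1}^N \frac{s_n}{n} - \tau = H_N - \tau - 2R(D) - 2R(E) = 2\big(r - R(E)\big).
\end{equation*}
Therefore $\m_N(\tau) < 2^{-Q/2} < 2^{-\sqrt{N}/4}$, which is~\eqref{equ:main}. The last assertion of the
theorem follows, since $H_N \to +\infty$ and $(\log N)^2/\sqrt{N} \to 0$.
\end{proof}

\section{The construction of the set $E$}\label{sec:construction}
It remains to carry out the idea described in the introduction.
\begin{proof}[Proof of Lemma~\ref{lem:even}]
Put $h := Q/4 - 1$, which is a positive integer, and let
\begin{equation}\label{equ:delta}
\delta := \int_0^1 (x^2 - x^4)^h \,\mathrm{d}x
= \sum_{i\,=\,0}^h (-1)^i \binom{h}{i} \frac{1}{2h + 2i + 1}.
\end{equation}
Since $0 < x^2 - x^4 \leq \frac14$ on $(0,1)$, we have $0 < \delta \leq 4^{-h}$. Thus
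$y := \lfloor Qr/\delta \rfloor\, \delta$ satisfies
\begin{equation}\label{equ:y}
0 \leq Qr - y < 4^{-h},
\qquad\text{and so}\qquad
\frac{Q}{2} - 1 < y < Q.
\end{equation}

The denominators in~\eqref{equ:delta} are odd and less than $Q$. Hence $y$, being an integer multiple of
$\delta$, is an integer combination of $1, \frac13, \ldots, \frac1{Q-1}$. Moving the integer part of each
term into the first one, we can write
\begin{equation*}
y = b_1 + \frac{b_3}{3} + \frac{b_5}{5} + \cdots + \frac{b_{Q-1}}{Q-1},
\end{equation*}
where all $b_m \in \Z$, and $0 \leq b_m < m$ for $m \geq 3$. The $Q/2 - 1$ fractions after $b_1$ lie in
$[0,1)$, so~\eqref{equ:y} gives $0 < b_1 < Q$.

Thus $0 \leq b_m < Q$ for every $m$, and the binary expansion of $b_m$ expresses $b_m/Q$ as a sum of
distinct numbers among $\frac12, \frac14, \ldots, \frac1Q$. Consequently,
\begin{equation*}
\frac{y}{Q} = \sum_{\substack{1 \,\leq\, m \,<\, Q \\ m \text{ odd}}} \frac1m \cdot \frac{b_m}{Q}
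\end{equation*}
is a sum of fractions $1/(2^j m)$ over distinct pairs $(j, m)$, with $2 \leq 2^j \leq Q$ and $m < Q$ odd.
The denominators $2^j m$ are distinct, even, and less than $Q^2$. If $E$ is the set they form, then
$R(E) = y/Q$. By~\eqref{equ:y} and $Q \geq 8$, we conclude that
\begin{equation*}
0 \leq r - R(E) < \frac{4^{-h}}{8} = 2^{-1-Q/2}. \qedhere
\end{equation*}
\end{proof}

\section*{Appendix}
We illustrate Lemma~\ref{lem:even} with $Q = 16$ and $r = \log 2 = 0.69314\ldots$ In this case
\begin{equation*}
\delta = \frac17 - \frac39 + \frac3{11} - \frac1{13} = \frac{16}{3003}
\qquad\text{and}\qquad
y = 2081\,\delta = 9 + \frac27 + \frac39 + \frac6{11} + \frac{12}{13}.
\end{equation*}
Writing $9$, $2$, $3$, $6$, $12$ in base $2$, we find
\begin{equation*}
\frac{y}{16}
= \Big(\frac12 + \frac1{16}\Big) + \frac1{56} + \Big(\frac1{72} + \frac1{144}\Big)
+ \Big(\frac1{44} + \frac1{88}\Big) + \Big(\frac1{26} + \frac1{52}\Big)
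= 0.69297\ldots
\end{equation*}

\end{document}
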